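# Free energy of interval maps without the Schwarzian derivative

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let interval maps $f_k$ converge to $f$, and let $f_k$-invariant measures $\mu_k$ converge. We show that $\mu_k$ splits asymptotically into a fixed $f$-invariant measure and a remainder which is itself $f_k$-invariant. As a consequence, the Dobbs–Todd theorem on almost upper semicontinuity of the free energy holds, in a quantitative form, for all $C^\infty$ interval maps. It also extends to non-differentiable piecewise monotone maps with unbounded potentials. It fails for $C^r$ maps with $r<\infty$, and we find the sharp correction term. For $C^\infty$ maps we obtain an exact formula for the limit of the geometric pressure.

## 1. Introduction

### 1.1 Notation

Let $I=[0,1]$. Measures are finite, $|\nu|$ is the mass of $\nu$, and convergence of measures is weak\*. The entropies $H$ and $h$ are extended homogeneously from probabilities. Thus $h$ is additive, and $h(\nu)=\int h_x\,d\nu$, where $h_x$ is the entropy of the ergodic component of $x$.

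Let $\mathcal M^+(f)$ be the cone of $f$-invariant measures almost all of whose ergodic components have positive entropy. Let $\mathcal M_1^+(f)$ be the set of probabilities in it. Each map $f$ comes with a potential $\varphi$, by default $\log|f'|$. Put
$$\lambda(\nu)=\int\varphi\,d\nu,\qquad E_t(\nu)=h(\nu)-t\lambda(\nu),$$
$$P(f,t)=\sup_\nu E_t(\nu),\qquad A(f,t)=\sup_\nu\,(-t\lambda(\nu)).$$
Both suprema are over $\nu\in\mathcal M_1^+(f)$ with $\varphi\in L^1(\nu)$, and $\sup\emptyset=-\infty$.

We study maps $f_k\to f$ and measures $\mu_k\in\mathcal M_1^+(f_k)$ with
$$\mu_k\to\mu,\qquad h(\mu_k)\to h_\infty,\qquad \lambda(\mu_k)\to\lambda_\infty .$$
When $t_k\to t$, we write $E_\infty=h_\infty-t\lambda_\infty$ for the limit of the free energies $E_{t_k}(\mu_k)$.

### 1.2 Previous results

The main theorem of Dobbs and Todd [DT, Theorem 1.20 and Proposition 6.1] concerns maps with

- a fixed number of monotone branches and uniformly bounded derivative,
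- non-positive Schwarzian derivative,
- a combinatorial property called *decreasing critical relations*.

Let $E_+(f,t)$ be the supremum of $-t\lambda$ over repelling periodic orbits. Suppose the $\mu_k$ are ergodic, $h_\infty>0$, and $E_\infty\ge\liminf E_+(f_k,t_k)$. Their theorem gives a hyperbolic invariant probability $\mu_1\ll\mu$ with $E_t(\mu_1)\ge E_\infty$. Moreover, this inequality is strict, or $h(\mu_1)>h_\infty$, or $\mu_1=\mu$ and $\lambda(\mu)=\lambda_\infty$. They call this *almost upper semicontinuity* of the free energy.

Buzzi, Crovisier and Sarig [BCS] and Burguet [Bur] later decomposed limit measures of surface diffeomorphisms. Li [Li] treated interval maps with non-flat critical points. The best result I know for general smooth interval maps is due to Delplanque and Li [DL]; see [DL2] for higher dimensions. Put $R(f)=\lim\frac1n\log^+\|(f^n)'\|_\infty$. For $C^r$ maps, ergodic $\mu_k$ and any $\alpha>R(f)/r$, they write $\mu=\beta\mu_1+(1-\beta)\mu_0$ with
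$$h_\infty\le\beta h(\mu_1)+(1-\beta)\alpha,\qquad \lambda_\infty\ge\beta\lambda(\mu_1).\tag{1}$$
If $r=\infty$, one may take $\alpha=0$. For $t\ge0$ this gives almost upper semicontinuity when $E_\infty\ge0$. It does not reach the threshold $E_+$ when that is negative, and it never applies when $t>1$.

Related inequalities for countable Markov shifts appear in [ITV, V].

### 1.3 New results

We work in either of two settings.

**(S) Smooth maps.** Let $1<r\le\infty$. The maps $f_k,f:I\to I$ are $C^r$, $f_k\to f$ in $C^1$, and $(f_k)$ is bounded in $C^r$ (in every $C^s$ if $r=\infty$). The potentials are $\varphi_k=\log|f_k'|$ and $\varphi=\log|f'|$. Nothing is assumed about critical points or the number of branches. Put
$$\kappa=\frac1{r-1},\qquad\sigma=0 .$$

**(P) Piecewise monotone maps.** The map $f_k$ is defined on $d$ disjoint nonempty open intervals $I_{k,j}\subset I$ and takes values in $I$. It is continuous and strictly monotone on each $I_{k,j}$. The same holds for $f$, with intervals $I_j$. For each $j$, the closure of the graph of $f_k|I_{k,j}$ converges to that of $f|I_j$ in the Hausdorff metric.

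The potentials $\varphi_k,\varphi$ are continuous, possibly unbounded, real functions on these domains. We assume that $\varphi_k\to\varphi$ uniformly on compact subsets of each $I_j$. We also assume, for some fixed $q$, that each $I_{k,j}$ is a union of at most $q$ intervals on which $\varphi_k$ is monotone, and that
$$\sup_k\int|\varphi_k|\,d\mu_k<\infty.\tag{2}$$
Let $\mathcal E$ be the finite set of common endpoints of two different $I_j$. Put
$$\kappa=0,\qquad \sigma=\mu(\mathcal E)\log2 .$$
An *$n$-lap* is a nonempty set of the form $\{x:f_k^jx\in I_{k,b_j}\text{ for }0\le j<n\}$. We say that *laps do not collapse* if, for each $n$, the lengths of the $n$-laps have a positive lower bound independent of $k$. In that case we put $\sigma=0$ instead.

In (S), condition (2) is automatic (see §2). In both settings put
$$\Delta=\lim_{T\to\infty}\limsup_k\int(|\varphi_k|-T)^+\,d\mu_k<\infty .$$

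**Theorem 1 (splitting).** *In either setting there are $m\in\mathcal M^+(f)$ with $m\le\mu$ and, along a subsequence, $\rho_k\in\mathcal M^+(f_k)$, with integrable potentials, such that*

1. *$\rho_k\to\mu-m$;*
2. *$\lambda(\rho_k)\to\lambda_\infty-\lambda(m)$;*
3. *$h_\infty\le h(m)+\sigma+\min\{\kappa\Delta,\ \liminf h(\rho_k)\}$.*

The essential point is that the remainder $\rho_k$ is invariant under $f_k$. So it obeys the same bounds as every other measure in $\mathcal M^+(f_k)$.

**Theorem 2 (almost upper semicontinuity).** *Suppose $\kappa=\sigma=0$ and $h_\infty>0$. There are $\beta\in(0,1]$ and $\mu_1\in\mathcal M_1^+(f)$ with $\beta\mu_1\le\mu$ and $h(\mu_1)\ge h_\infty/\beta$ such that the following holds. Whenever $t_k\to t$ and $A\ge\limsup A(f_k,t_k)$ is a real number,*
$$E_t(\mu_1)\ \ge\ E_\infty+\frac{1-\beta}{\beta}\,(E_\infty-A).\tag{3}$$
*If $\beta=1$, then $\mu_1=\mu$. If in addition $\lambda$ is uniformly bounded on the sets $\mathcal M_1^+(f_k)$, as it is in (S), then $\lambda(\mu)=\lambda_\infty$.*

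In (S) and in the setting of [DT] one has $A(f_k,t_k)\le E_+(f_k,t_k)$. Theorem 2 contains the Dobbs–Todd theorem (§6.2) and improves it in three ways.

- It holds for **every** convergent sequence of $C^\infty$ maps. There is no hypothesis on the Schwarzian derivative, critical relations, flatness or the number of branches.
- For piecewise monotone maps it needs no differentiability and allows general singular potentials. No hypothesis on critical relations is needed when $\mu(\mathcal E)=0$. Otherwise Theorem 1 bounds the error by $\mu(\mathcal E)\log 2$.
- It is quantitative, one measure $\mu_1$ serves for all $t$, and the $\mu_k$ need not be ergodic.

**Theorem 3 (finite smoothness).** *In (S) there is a convex decomposition $\mu=\beta\mu_1+(1-\beta)\mu_0$ into invariant probabilities, with $\beta\mu_1\in\mathcal M^+(f)$, and a number $\ell\ge0$ such that*
$$\lambda_\infty=\beta\lambda(\mu_1)+(1-\beta)\ell,\qquad 
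h_\infty\le\beta h(\mu_1)+(1-\beta)\min\Big\{\ell,\frac{\lambda(\mu_0)-\ell}{r-1}\Big\}.$$
*If $\beta<1$, then along a subsequence $\ell=\lim\lambda(\nu_k)$ for some $\nu_k\in\mathcal M_1^+(f_k)$ converging to $\mu_0$.*

The minimum is at most $\lambda(\mu_0)/r\le R(f)/r$. So on the interval, Theorem 3 sharpens both parts of (1).

**Theorem 4 (pressure and equilibrium states).** *Let $f_k\to f$ be as in (S), with each $f_k$ of positive topological entropy, and let $t_k\to t$. Suppose that the infimum and supremum of $\lambda$ on $\mathcal M_1^+(f_k)$ converge to $\lambda_-$ and $\lambda_+$; this always holds along a subsequence. Put*
$$A_r=\max_{\lambda_-\le\ell\le\lambda_+}\Big(\min\Big\{\ell,\frac{R(f)-\ell}{r-1}\Big\}-t\ell\Big).$$

*(a) We have $P(f,t)\le\liminf P(f_k,t_k)\le\limsup P(f_k,t_k)\le\max\{P(f,t),A_r\}$. If $r=\infty$, then*
$$\lim_kP(f_k,t_k)=\max\{P(f,t),\,-t\lambda_-,\,-t\lambda_+\}.$$

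*(b) Suppose $P(f,t)>A_r$. Let $\mu_k\in\mathcal M_1^+(f_k)$ satisfy $\mu_k\to\mu$ and $E_{t_k}(\mu_k)-P(f_k,t_k)\to0$. Then $\mu\in\mathcal M_1^+(f)$ and $E_t(\mu)=P(f,t)$. Moreover $h(\mu_k)\to h(\mu)$ and $\lambda(\mu_k)\to\lambda(\mu)$.*

Taking $f_k=f$ shows that, for every $C^\infty$ interval map, the supremum $P(f,t)$ is attained whenever $P(f,t)>A(f,t)$. This covers the whole range $t^-<t<t^+$ of [DT]. For $C^r$ maps and $0\le t\le1$, it is attained whenever $P(f,t)>(1-t)R(f)/r$. Unlike [DT, Theorem 1.24], part (b) does not require differentiability of the pressure. We do not address uniqueness of equilibrium states.

Section 7 shows that the constants $1/(r-1)$ and $\log2$ are optimal. It also shows that, for every finite $r$, almost upper semicontinuity fails for a single piecewise monotone $C^r$ map.

**Method.** We use Hofbauer's follower intervals [H1] for a countable partition, as Buzzi did for smooth maps [Buz]; see also [BR]. Our partition makes the potential almost constant on each piece, and this replaces Koebe distortion. As in [DT], we induce on a finite union of cylinders. The induced measure defines a circulation on a graph. We subtract from it a finite part of the limiting circulation, and realise what is left as a Markov measure. This gives $\rho_k$.

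## 2. Coding

Let $U_k$ and $U$ be the domains of $f_k$ and $f$ in (P), and the sets $\{f_k'\ne0\}$ and $\{f'\ne0\}$ in (S).

In (S), Ruelle's inequality [Ru] gives $h\le\lambda$ on $\mathcal M^+(f_k)$. The $\varphi_k$ are uniformly bounded above, so (2) follows, and measures in $\mathcal M^+(f_k)$ are carried by $U_k$. For each $T$, $\max(\varphi_k,-T)\to\max(\varphi,-T)$ uniformly. Hence $\varphi\in L^1(\mu)$, $\mu(U)=1$, and
$$\Delta=\lambda(\mu)-\lambda_\infty\qquad\text{in (S)}.\tag{4}$$
In (P), testing (2) against cut-off functions compactly supported in $U$ gives $\int_U|\varphi|\,d\mu<\infty$.

Fix $\varepsilon\in(0,1)$ until §5. Constants may depend on $\varepsilon$ but not on $k$.

**Lemma 5.** *There are disjoint, possibly empty, open intervals $Q_{k,i}\subset U_k$, $i\in\mathbb N=\{1,2,\dots\}$, which cover $U_k$ up to a countable set and satisfy*
$$|Q_{k,i}|\le\varepsilon,\qquad \operatorname{osc}_{Q_{k,i}}\varphi_k\le\varepsilon,\qquad \log i\le C+(\kappa+\varepsilon)|\varphi_k|\ \text{ on }Q_{k,i}.$$

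*Proof.* Call an interval in $U_k$ *small* if its length and the oscillation of $\varphi_k$ on it are at most $\varepsilon$. We claim that, for integers $T\ge1$, the set $\{|\varphi_k|\le T\}$ is covered by $O(e^{(\kappa+\varepsilon)T})$ small intervals.

In (P), piecewise monotonicity of $\varphi_k$ shows that $O(T)$ intervals suffice.

In (S), choose a finite $s\in(1,r]$ with $1/(s-1)<\kappa+\varepsilon$. By Taylor's theorem, $I$ is a union of $O(e^{T/(s-1)})$ intervals $J$ of length at most $\varepsilon$, on each of which $|f_k'-p|\le\varepsilon e^{-T}/100$ for a polynomial $p$ of degree less than $s$. If $x\in J$ and $|\varphi_k(x)|\le T$, then $\log|p(x)|\in[-T-1,T+1]$. Cut this range into $O(T)$ closed intervals $J'$ of length at most $\varepsilon/2$. Each set $\{x\in J:\log|p(x)|\in J'\}$ has a bounded number of components. On it $|\varphi_k-\log|p||\le\varepsilon/4$, so these components are small. This proves the claim.

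List the covering intervals for $T=1,2,\dots$ in order. From the interior of each, remove the closures of its predecessors, and enumerate the resulting components in order. The first $M$ listed intervals produce at most $2M$ components. So a point with $|\varphi_k|\le T$ can only lie in a component of index $O(e^{(\kappa+\varepsilon)T})$. ∎

For the rest of this section fix $k$. For a word $u=u_0\dots u_{n-1}$ put
$$Q[u]=\{x: f_k^jx\in Q_{k,u_j}\text{ for }0\le j<n\}.$$
This is an open interval on which $f_k^n$ is continuous and strictly monotone. Call $u$ *admissible* if $Q[u]\neq\emptyset$.

**Lemma 6.** *The itinerary map is injective almost everywhere for each $\nu\in\mathcal M^+(f_k)$. Conversely, every non-atomic shift-invariant measure on one-sided sequences which charges only admissible words is the isomorphic image of an $f_k$-invariant measure under the itinerary map.*

*Proof.* As $\nu$ is non-atomic and carried by $U_k$, almost every point has an itinerary. The fibres of the itinerary map are disjoint intervals, so only countably many are nondegenerate. A fibre of positive measure would, by recurrence, be mapped monotonically into itself by an iterate of $f_k$. Almost all its points would then be periodic, which is impossible for $\nu\in\mathcal M^+(f_k)$.

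Now let $\omega$ be a sequence whose prefixes are admissible but which is not an itinerary. The nested open intervals $Q[\omega_0\dots\omega_n]$ have empty intersection. So they eventually share a left endpoint or eventually share a right endpoint. That endpoint and its side determine $\omega$, so there are only countably many such $\omega$. A non-atomic measure is therefore carried by sequences that are the itinerary of exactly one point, and it can be pulled back. ∎

Let $(x_j)_{j\in\mathbb Z}$ be an orbit of $f_k$ with itinerary $(X_j)$. Write $X_a^b=X_a\dots X_b$, and define
$$D_j=\bigcap_{n\ge1}f_k^n\big(Q[X_{j-n}^{j-1}]\big),\qquad 
\theta_j=\inf\{L\ge1:Q[X_j^{j+L-1}]\subset D_j\}\in\mathbb N\cup\{\infty\}.$$
The set $D_j$ is an interval containing $x_j$, possibly a single point. It depends only on the letters before time $j$.

**Lemma 7.** *Let $j,L\ge1$.*

*(a) $\theta_j\le L$ if and only if $\theta_0\le j+L$ and $f_k^j(Q[X_0^{j+L-1}])=Q[X_j^{j+L-1}]$.*

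*(b) If $\theta_0>L$, then $Q[X_0^{L-1}]$ contains an endpoint of $D_0$.*

*Proof.* Since $f_k^j$ is injective on $Q[X_0^{j-1}]$, we have $D_j=f_k^j(D_0\cap Q[X_0^{j-1}])$. Put $W=Q[X_0^{j+L-1}]$ and $W'=Q[X_j^{j+L-1}]$. Then $D_j\cap W'=f_k^j(D_0\cap W)$. The map $f_k^j:W\to W'$ is injective, so this set equals $W'$ exactly when $W\subset D_0$ and $f_k^jW=W'$. This is (a).

In (b), the interval $Q[X_0^{L-1}]$ meets $D_0$ but is not contained in it. ∎

## 3. The limit process

Let $\overline{\mathbb N}$ be the one-point compactification of $\mathbb N$. Let $\Omega=(I\times\mathbb N\times\overline{\mathbb N})^{\mathbb Z}$, with shift $S$. Let $\mathbb P_k$ be the law of $(x_j,X_j,\theta_j)_{j\in\mathbb Z}$ under the natural extension of $\mu_k$. By Lemma 5 and (2),
$$\sup_k\int\log X_0\,d\mathbb P_k<\infty.\tag{5}$$
So $(\mathbb P_k)$ is tight. Pass to a subsequence with the following properties.

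- $\mathbb P_k$ converges to a stationary probability $\mathbb P$.
- For each $i$, either $Q_{k,i}$ is eventually empty, or its closure converges to a compact interval or point $K_i$.
- In (P), each $Q_{k,i}$ eventually lies in a branch of fixed index $b(i)$. We write $B_j=b(X_j)$.

The $K_i$ have disjoint interiors. Under $\mathbb P$, the variable $x_0$ has law $\mu$ and $\log X_0$ is integrable. In particular $H(X_0)$ is finite for $\mathbb P$ and for each $\mathbb P_k$.

Write $h_X$ for the entropy of the process $(X_j)$. By Lemma 6, $h_X(\mathbb P_k)=h(\mu_k)$. For $N\ge1$ put $Y_j=\min(X_j,N+1)$. Then $h_Y\uparrow h_X$ as $N\to\infty$.

Every point of $\operatorname{supp}\mathbb P$ is a limit, as $k\to\infty$, of sequences arising from actual $f_k$-orbits. Hence on $\operatorname{supp}\mathbb P$:

- $x_0\in K_{X_0}$, and $\theta_0\le j+\theta_j$ for $j\ge0$;
- in (S), $x_1=f(x_0)$;
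- in (P), $x_0\in\overline{I_{B_0}}$, and $x_1$ is the image of $x_0$ under the continuous extension of $f|I_{B_0}$.

By stationarity, the event $\Omega^g=\{\theta_0<\infty\}$ is invariant mod $\mathbb P$.

The event $\Omega^{at}=\{x_0\text{ is an atom of }\mu\}$ is also invariant. Indeed, on it $x_1$ lies in a fixed countable set, so $x_1$ is almost surely an atom. Off $\Omega^{at}$, the point $x_0$ almost surely avoids any given countable set. Therefore
$$x_0\in U\cap\operatorname{int}K_{X_0}\quad\text{and}\quad x_1=f(x_0)\qquad\text{a.s. off }\Omega^{at}.\tag{6}$$

So the non-atomic part of $\mu$ is $f$-invariant. Write it as $\mu^++\mu^0$, where $\mu^+\in\mathcal M^+(f)$ and $h(\mu^0)=0$. These two measures live on disjoint invariant sets and do not depend on $\varepsilon$. According to the position of $x_0$, we obtain an invariant partition $\Omega=\Omega^{at}\cup\Omega^0\cup\Omega^+$. Define
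$$\mathbb P^*=\mathbb P|_{\Omega^g\cap\Omega^+},\qquad m_\varepsilon=\text{the law of }x_0\text{ under }\mathbb P^*.$$
Then $m_\varepsilon$ is $f$-invariant and $m_\varepsilon\le\mu^+$.

**Lemma 8.** $h_X(\mathbb P|_{\Omega^g})\le h(m_\varepsilon)+\sigma$.

*Proof.* By (6), off $\Omega^{at}$ the process $(X_j)_{j\ge0}$ is a factor of $f$. So $h_X(\mathbb P^*)\le h(m_\varepsilon)$ and $h_X(\mathbb P|_{\Omega^0})=0$. By additivity, it remains to prove $h_X(\mathbb P|_{\Omega^{at}})\le\sigma$. We first show
$$H_{\mathbb P}(Y_0^{n-1}\mid x_0)\le n\sigma+\log(4Nn+2).\tag{7}$$

Consider an interval on which $f_k^j$ is continuous and strictly monotone for all $j<n$. At most $2Nn+1$ words $Y_0^{n-1}$ occur in it. Indeed, each of the at most $2N$ endpoints of $Q_{k,1},\dots,Q_{k,N}$ has at most one preimage there under each $f_k^j$. We transfer this bound to $\operatorname{supp}\mathbb P$ by approximating finitely many of its points by $f_k$-orbits, with the same large $k$.

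In (S), $(f^n)'(x)\ne0$ for $\mu$-almost every $x$. For such $x$ and large $k$, $(f_k^n)'$ has no zero in a fixed neighbourhood of $x$. So at most $2Nn+1$ words are compatible with $x_0=x$, and (7) holds.

In (P), a word $B_0^{n-1}$ determines an $n$-lap. So it is compatible with at most $2Nn+1$ words $Y_0^{n-1}$. Also $x_j$ is a function of $(x_0,B_0^{j-1})$. It determines $B_j$ unless $x_j\in\mathcal E$, in which case there are two possibilities. Hence
$$H(B_0^{n-1}\mid x_0)\le\sum_{j<n}H(B_j\mid x_j)\le n\,\mu(\mathcal E)\log2 .$$
If laps do not collapse, a sufficiently short interval meets at most two $n$-laps of any $f_k$. Then $H(B_0^{n-1}\mid x_0)\le\log2$. This proves (7) in all cases.

Let $Z$ be a finite set of atoms of $\mu$. Conditioning on which point of $Z$, if any, equals $x_0$ gives
$$H_{\mathbb P|\Omega^{at}}(Y_0^{n-1})\le\log(\#Z+1)+H_{\mathbb P}(Y_0^{n-1}\mid x_0)+n\log(N+1)\,\mathbb P(\Omega^{at}\cap\{x_0\notin Z\}).$$
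Divide by $n$ and let $n\to\infty$. Then let $Z$ exhaust the atoms, and finally let $N\to\infty$. ∎

**Proposition 9.** $h_\infty\le h(m_\varepsilon)+\sigma+(1+\varepsilon)(\kappa+\varepsilon)\Delta$.

*Proof.* Let $\mathcal F$ be the $\sigma$-algebra generated by $(X_j)_{j<0}$, and let $L\ge n$. Under $\mathbb P_k$ the interval $D_0$ is $\mathcal F$-measurable. By Lemma 7(b), given $\mathcal F$ and the event $\{\theta_0>L\}$, the word $X_0^{n-1}$ has at most two possible values. Conditioning on whether $\theta_0\le L$ costs at most $\log 2$. Therefore
$$n\,h(\mu_k)=H_{\mathbb P_k}(X_0^{n-1}\mid\mathcal F)\le nH_{\mathbb P_k}(X_0\mid Y_0)+2\log2+H_{\mathbb P_k|\{\theta_0\le L\}}(Y_0^{n-1}).$$
The last term involves finitely many clopen events. Divide by $n$ and let $k\to\infty$, then $L\to\infty$, then $n\to\infty$. We get
$$h_\infty\le h_X(\mathbb P|_{\Omega^g})+\limsup_kH_{\mathbb P_k}(X_0\mid Y_0).\tag{8}$$

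Apply Gibbs' inequality with the probability vector $i^{-1-\varepsilon}/\zeta(1+\varepsilon)$, and then Lemma 5. For every $T$ this gives
$$\begin{aligned}H_{\mathbb P_k}(X_0\mid Y_0)&\le\int_{X_0>N}\big((1+\varepsilon)\log X_0+\log\zeta(1+\varepsilon)\big)\,d\mathbb P_k\\&\le C_T\,\mathbb P_k(X_0>N)+(1+\varepsilon)(\kappa+\varepsilon)\int(|\varphi_k|-T)^+\,d\mu_k .\end{aligned}$$
By (5), $\sup_k\mathbb P_k(X_0>N)\to0$ as $N\to\infty$. Let $N\to\infty$ and then $T\to\infty$ in (8), and apply Lemma 8. ∎

## 4. Construction of the remainder

**Proposition 10.** *For all large $k$ in the subsequence of §3 there is $\rho_k\in\mathcal M^+(f_k)$, with $\varphi_k\in L^1(\rho_k)$, such that*

*(a) $|\int\psi\,d(\mu_k-\rho_k-m_\varepsilon)|\le5\varepsilon$ for every 1-Lipschitz $\psi:I\to[-1,1]$;*

*(b) $|\lambda(\mu_k)-\lambda(\rho_k)-\lambda(m_\varepsilon)|\le5\varepsilon$;*

*(c) $h(\mu_k)\le h(m_\varepsilon)+\sigma+h(\rho_k)+\varepsilon$.*

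The proof takes six steps.

**Step 1: a graph.** Put $p_i=\mathbb P^*(X_0=i)$. When $p_i>0$, use (6) to choose $z_i\in U\cap\operatorname{int}K_i$. Each point of $U\cap\operatorname{int}K_i$ lies in $Q_{k,i}$ for large $k$. So this set has diameter at most $\varepsilon$, and $\varphi$ oscillates on it by at most $\varepsilon$. In particular $\sum_ip_i|\varphi(z_i)|<\infty$.

Since $\theta_0<\infty$ holds $\mathbb P^*$-almost surely, we can choose $L$ and a finite set $V\subset\mathbb N^L$ such that the clopen event
$$G=\{\theta_0\le L,\ X_0^{L-1}\in V\}$$
satisfies
$$\int_{\Omega\setminus G}(1+|\varphi(z_{X_0})|)\,d\mathbb P^*<\varepsilon/2.\tag{9}$$
Let $\widehat G$ be the set of points visiting $G$ infinitely often in both time directions. Then $\widehat G\subset\Omega^g$ mod $\mathbb P$.

An *edge* is a word $e$ of length $\tau(e)+L$, with $\tau(e)\ge1$, whose first $L$ letters $e^-$ and last $L$ letters $e^+$ belong to $V$. We regard it as an arrow from $e^-$ to $e^+$. Let $n_i(e)$ count the occurrences of $i$ among its first $\tau(e)$ letters. A *circulation* is a summable non-negative function $w$ on edges such that inflow equals outflow at each $v\in V$. We denote this common value by $w(v)$.

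Consider a point of $G\cap\widehat G$, with visiting times $\dots<j_0=0<j_1<\dots$ to $G$. It determines the path of edges $e_n=X_{j_n}^{j_{n+1}+L-1}$. Put
$$w_k(e)=\mathbb P_k(G\cap\{e_0=e\}),$$
and define $w$ and $w^*$ in the same way from $\mathbb P$ and $\mathbb P^*$. These are circulations, because the edge process is stationary. Up to null sets the events $G\cap\{e_0=e\}$ are clopen, so $w_k\to w$ pointwise. Also $w^*\le w$. Kac's formula gives
$$\sum_ew_k(e)n_i(e)=\mathbb P_k(\widehat G\cap\{X_0=i\}),\tag{10}$$
and likewise for $w$ and $w^*$.

By Lemma 7(a), every edge with $w_k(e)>0$ satisfies
$$Q[e]\subset Q[e^-],\qquad f_k^{\tau(e)}(Q[e])=Q[e^+]\ne\emptyset.\tag{11}$$

These edges are *prefix-free*: none is a proper prefix of another. To see this, suppose an $f_k$-orbit starts in $G$ and its itinerary begins with an edge $e$ satisfying (11). Lemma 7(a) gives $\theta_{\tau(e)}\le L$. So the orbit is in $G$ at time $\tau(e)$, and its first edge is no longer than $e$. Since $w_k\to w$, the edges with $w(e)>0$ are also prefix-free.

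**Step 2: edges and letters have the same entropy.** Consider a stationary process of paths that uses a prefix-free set of edges. Suppose its one-edge distribution $\tilde w$ satisfies
$$\sum_e\tilde w(e)\sum_in_i(e)\log(2i)<\infty .$$
By (5) and (10), this holds if $\tilde w\le w_k$ or $\tilde w\le w$. The weights $\prod_i(2i)^{-2n_i(e)}$ are summable over edges, so Gibbs' inequality gives $H(e_0)<\infty$.

Form the tower of height $\tau$ over this process. Write out the first $\tau(e)$ letters of each edge, and mark the times at which edges begin. By Abramov's formula, in our homogeneous normalisation, the marked letter process has the same entropy as the edge process.

By prefix-freeness, the marks in $[0,n)$ are determined by $X_0^{n+L-2}$ and the position of the first mark in $[0,n)$, if there is one. Their conditional entropy given these letters is therefore at most $\log(n+1)$. So *the unmarked letter process has the same entropy as the edge process.*

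**Step 3: a finite circulation to subtract.** Let $0<\eta<1$. For $u,v\in V$, let $c_{uv}$ be the total $w^*$-weight of the edges from $u$ to $v$. When $c_{uv}>0$, choose a finite set of these edges of weight greater than $(1-\eta)c_{uv}$. On that set, scale $w^*$ down so that its total weight is exactly $(1-\eta)c_{uv}$. Give all other edges weight zero.

The result is a finitely supported circulation $\gamma$. It satisfies $\gamma(e)<w^*(e)$ whenever $\gamma(e)>0$, and $\gamma\to w^*$ pointwise as $\eta\to0$.

Put $g_i=\sum_e\gamma(e)n_i(e)$. Only finitely many $g_i$ are nonzero, and $g_i\le p_i$ by (10). By (9), (10) and dominated convergence, we can fix $\eta$ so that
$$\sum_{i:\,p_i>0}(p_i-g_i)(1+|\varphi(z_i)|)\le\varepsilon.\tag{12}$$
For large $k$, the difference $w_k'=w_k-\gamma$ is a circulation with the same support as $w_k$.

**Step 4: definition of $\rho_k$.** Take the stationary Markov chain on edges with one-edge distribution $w_k'$, in which $e$ follows an edge ending at $e^-$ with probability $w_k'(e)/w_k'(e^-)$. Its entropy is
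$$\mathcal H_k=\sum_ew_k'(e)\log\frac{w_k'(e^-)}{w_k'(e)} .$$

The support of a circulation on a finite vertex set is a disjoint union of strongly connected graphs. The chain is ergodic on each of them. It has positive entropy there unless that graph is a single cycle. A single cycle is impossible: since $w_k$ has the same support, $\mu_k$ would give positive mass to a periodic itinerary, contrary to Lemma 6.

Pass to the letter process as in Step 2. It has entropy $\mathcal H_k$. It has finitely many ergodic components, all of positive entropy. By (11) and induction, every finite path spells an admissible word. Lemma 6 therefore realises this process as a measure $\rho_k'\in\mathcal M^+(f_k)$ with $h(\rho_k')=\mathcal H_k$.

Let $\rho_k''\le\mu_k$ be the law of $x_0$ under $\mathbb P_k|_{\Omega\setminus\widehat G}$. Put $\rho_k=\rho_k'+\rho_k''\in\mathcal M^+(f_k)$. By (10),
$$\rho_k(Q_{k,i})=\mu_k(Q_{k,i})-g_i\quad\text{for all }i.\tag{13}$$
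In particular $|\rho_k|\le1$ and $\varphi_k\in L^1(\rho_k)$.

**Step 5: proof of (a) and (b).** For large $k$ we have $z_i\in Q_{k,i}$ whenever $g_i>0$, and $\sum_ig_i|\varphi_k(z_i)-\varphi(z_i)|\le\varepsilon$. The oscillation bounds, together with (13) and (6), give
$$\Big|\lambda(\mu_k)-\lambda(\rho_k)-\sum_ig_i\varphi_k(z_i)\Big|\le2\varepsilon,\qquad\Big|\lambda(m_\varepsilon)-\sum_ip_i\varphi(z_i)\Big|\le\varepsilon .$$
Combined with (12), this proves (b). The same computation with $\psi$ in place of $\varphi_k$ and $\varphi$ proves (a).

**Step 6: proof of (c).** For an edge $e$, put $\bar e=e$ if $\gamma(e)>0$, and $\bar e=e^-$ otherwise. The process $(\bar e_n)$ takes finitely many values. Let $\bar h_k$ and $\bar h$ be its entropies under $\mathbb P_k|_G$ and $\mathbb P|_G$.

By Lemma 6 and Step 2, the edge process under $\mathbb P_k|_G$ has entropy $h(\mu_k)-h(\rho_k'')$. Hence
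$$h(\mu_k)-h(\rho_k'')\le\bar h_k+H_{\mathbb P_k|G}(e_0\mid\bar e_0).$$
On edges with $\gamma(e)=0$ we have $w_k=w_k'$. The total weight of such edges leaving a vertex $v$ is at most $w_k'(v)$. Therefore
$$H_{\mathbb P_k|G}(e_0\mid\bar e_0)\le\sum_{\gamma(e)=0}w_k'(e)\log\frac{w_k'(e^-)}{w_k'(e)}\le\mathcal H_k .$$
Thus $h(\mu_k)\le h(\rho_k)+\bar h_k$.

For each $n$, the distribution of $(e_0,\dots,e_{n-1})$ under $\mathbb P_k|_G$ converges pointwise to its distribution under $\mathbb P|_G$. The total masses also converge, so the convergence holds in $\ell^1$. Hence the block distributions of $(\bar e_n)$ converge. Entropy is the infimum of the normalised block entropies, so $\limsup\bar h_k\le\bar h$. Finally, by Step 2 and Lemma 8,
$$\bar h\le h_X(\mathbb P|_{\widehat G})\le h_X(\mathbb P|_{\Omega^g})\le h(m_\varepsilon)+\sigma .$$
This proves (c). ∎

## 5. Proof of Theorem 1

Take $\varepsilon_j\to0$. The densities $dm_{\varepsilon_j}/d\mu^+$ take values in $[0,1]$. After passing to a subsequence, they converge weak\* in $L^\infty(\mu^+)$ to the density of a measure $m\le\mu^+$. Thus
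$$\int\psi\,dm_{\varepsilon_j}\to\int\psi\,dm\quad\text{for every }\psi\in L^1(\mu^+).$$
So $m$ is invariant, and hence $m\in\mathcal M^+(f)$.

Taking $\psi=\varphi$ gives $\lambda(m_{\varepsilon_j})\to\lambda(m)$. The function $h_x$ is bounded, by $\log d$ in (P) and by $\log^+\|f'\|_\infty$ in (S). Taking $\psi=h_x$ gives $h(m_{\varepsilon_j})\to h(m)$.

Proposition 9 now gives $h_\infty\le h(m)+\sigma+\kappa\Delta$.

For each $j$, Proposition 10 with $\varepsilon=\varepsilon_j$ applies to infinitely many $k$. Choose such indices $k_1<k_2<\cdots$, with the corresponding measures $\rho_{k_j}$. Letting $j\to\infty$ in (a), (b) and (c) gives the remaining assertions. ∎

## 6. Consequences

### 6.1 Proofs of Theorems 2 and 3

Take $m$ and $\rho_k$ from Theorem 1, and put $\beta=|m|$. Then $|\rho_k|\to1-\beta$. Write $m=\beta\mu_1$ and $\mu-m=(1-\beta)\mu_0$. A probability with coefficient zero is taken to be $\mu$.

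*Proof of Theorem 2.* We have $h(m)\ge h_\infty>0$. So $\beta>0$ and $h(\mu_1)\ge h_\infty/\beta$.

For any $A'>A$ and all large $k$, we have $-t_k\lambda(\rho_k)\le|\rho_k|A'$. By Theorem 1(2), it follows that $-t(\lambda_\infty-\lambda(m))\le(1-\beta)A$. Adding $h_\infty\le h(m)$ gives
$$E_\infty\le\beta E_t(\mu_1)+(1-\beta)A,$$
which is (3).

If $\beta=1$, then $m=\mu$. If also $|\lambda(\rho_k)|\le C|\rho_k|$, then $\lambda(\rho_k)\to0$, so $\lambda(\mu)=\lambda_\infty$. ∎

*Proof of Theorem 3.* We have $0\le h(\rho_k)\le\lambda(\rho_k)\le C|\rho_k|$. If $\beta=1$, these quantities tend to zero, and the assertions follow from Theorem 1.

If $\beta<1$, put $\nu_k=\rho_k/|\rho_k|$. Then $\nu_k\to\mu_0$ and
$$\lambda(\nu_k)\to\ell:=\frac{\lambda_\infty-\lambda(m)}{1-\beta}.$$
So $\liminf h(\rho_k)\le(1-\beta)\ell$. By (4), $\Delta=(1-\beta)(\lambda(\mu_0)-\ell)$. Insert both facts into Theorem 1(3). ∎

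### 6.2 Theorem 2 contains the Dobbs–Todd theorem

Assume the hypotheses of [DT] recalled in §1.2, and pass to a subsequence realising $\liminf E_+(f_k,t_k)$. We check (P) with $\varphi_k=\log|f_k'|$. Their notion of convergence implies convergence of the graphs of the branches.

Non-positive Schwarzian derivative means that $u_k=|f_k'|^{-1/2}$ is convex on each branch. So we can take $q=2$. By the mean value theorem, each $[y,y']\subset I_j$ contains points $\xi_k$ with
$$f_k'(\xi_k)\to\frac{f(y')-f(y)}{y'-y}\ne0 .$$
Hence the positive convex functions $u_k$ are locally uniformly bounded, and so locally equi-Lipschitz. Taking $[y,y']$ short shows that $\varphi_k\to\varphi$ locally uniformly.

The inequality $h\le\lambda$ holds on $\mathcal M^+(f_k)$ by [H2]. With the bound on derivatives, it gives (2) and uniform boundedness of $\lambda$.

We use two lemmas of [DT].

- Under decreasing critical relations, for each $n$ and large $k$, the $n$-laps of $f_k$ correspond bijectively to those of $f$ and converge to them [DT, Lemma 2.19]. So laps do not collapse, and $\sigma=0$.
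- The exponent of an ergodic measure of positive entropy is a limit of exponents of repelling periodic orbits [DT, Lemma 7.1]. So $A(f_k,t_k)\le E_+(f_k,t_k)$.

Theorem 2 with $A=E_\infty$ now gives $E_t(\mu_1)\ge E_\infty$, and $\mu_1$ is hyperbolic by [H2]. If $\beta<1$, then $h(\mu_1)>h_\infty$. If $\beta=1$, then $\mu_1=\mu$, $\lambda(\mu)=\lambda_\infty$ and $h(\mu)\ge h_\infty$. So one of these two alternatives always holds.

Their theorem has a final clause, for the case where $E_\infty$ equals the pressure. In that case almost every ergodic component of $\mu_1$ is an equilibrium state of positive entropy. In their setting there are only countably many of these [DT, Theorem 1.29]. So one of them is absolutely continuous with respect to $\mu$, which is that clause.

### 6.3 Proof of Theorem 4

We need Katok's horseshoe approximation [Ka]; see [G] for non-invertible maps. We recall the proof, to make clear that it needs no hypothesis on the critical set. It also gives $A(f,t)\le E_+(f,t)$ in (S).

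**Lemma 11.** *Let $f:I\to I$ be $C^r$ with $r>1$. Let $\nu$ be an ergodic probability, and let $0<\eta<h(\nu)$. Then $f$ has a repelling periodic orbit with exponent within $\eta$ of $\lambda(\nu)$. Every map $g:I\to I$ sufficiently $C^1$-close to $f$ has an ergodic probability $\nu'$ with $h(\nu')>h(\nu)-\eta$ and $|\lambda(\nu')-\lambda(\nu)|<\eta$.*

*Proof.* Extend $f$ to $\mathbb R$ with $f'$ Hölder of some exponent $\alpha>0$. Let $(\hat f,\hat\nu)$ be the natural extension. For almost every orbit, $d_n=|(f^n)'(x_{-n})|$ satisfies $\frac1n\log d_n\to\lambda(\nu)>0$. Since $|f'(x_{-n})|=d_n/d_{n-1}$, the series $\sum_n d_n^{-\alpha}/|f'(x_{-n})|$ converges.

So, for small $\delta$, the oscillations of $\log|f'|$ on the balls $B(x_{-n},2\delta/d_n)$ sum to less than $\log2$. By induction, $B(x_0,\delta)$ has a diffeomorphic pullback by $f^n$ inside the $n$th ball, and $d_n/2\le|(f^n)'|\le2d_n$ on this pullback.

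Choose a set $Z$ of orbits, of positive measure, on which one $\delta$ works, $\frac1n\log d_n$ converges uniformly, and $\inf_nd_n\ge c>0$. By the Brin–Katok theorem [BK], we may also assume the following for some $\delta'>0$ and all large $n$: the $(n,\delta')$-Bowen balls centred in the projection of $Z$ have measure at most $e^{-n(h(\nu)-\eta/2)}$. Decrease $\delta$ so that $2\delta/c<\delta'$. Shrink $Z$ so that it projects into the middle third of a closed interval $J\subset I$ of length less than $\delta$.

For infinitely many $n$ we have $\hat\nu(Z\cap\hat f^nZ)\ge\hat\nu(Z)^2/2$. For such a large $n$, pull $J$ back by $f^n$ along the orbits in $Z\cap\hat f^nZ$. The pullbacks are components of $f^{-n}J$ and lie in $\operatorname{int}J$. Each lies in one of the above Bowen balls, and together they have measure at least $\hat\nu(Z)^2/2$. So there are more than $e^{n(h(\nu)-\eta)}$ of them. On each, $\frac1n\log|(f^n)'|$ is within $\eta/2$ of $\lambda(\nu)$.

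They form an expanding horseshoe for $f^n$, which contains the required periodic orbit and persists for $g$. Take the uniform Bernoulli measure on the horseshoe of $g^n$, and average it over $n$ iterates of $g$. ∎

*Proof of Theorem 4.* Lemma 11 and the ergodic decomposition give $\liminf P(f_k,t_k)\ge P(f,t)$. Also
$$P(f_k,t_k)\ge A(f_k,t_k)\to\max\{-t\lambda_-,-t\lambda_+\}=A_\infty .$$

Take $\mu_k\in\mathcal M_1^+(f_k)$ with $E_{t_k}(\mu_k)-P(f_k,t_k)\to0$. Consider any subsequence along which the measures, entropies and exponents converge, and apply Theorem 3. If $\beta<1$, then $\ell\in[\lambda_-,\lambda_+]$ and $\lambda(\mu_0)\le R(f)$. So
$$E_\infty\le\beta E_t(\mu_1)+(1-\beta)A_r,\tag{14}$$
where $E_t(\mu_1)\le P(f,t)$ if $\beta>0$. This proves (a).

In (b), part (a) gives $E_\infty=P(f,t)>A_r$. So (14) forces $\beta=1$ and $E_t(\mu)=P(f,t)$. Then $\mu\in\mathcal M_1^+(f)$ and $\lambda_\infty=\lambda(\mu)$, and hence $h_\infty=h(\mu)$. This holds along every such subsequence, so the full sequences converge. ∎

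## 7. Sharpness

**The constant $\log 2$.** The term $\sigma$ is a measure-theoretic counterpart of Misiurewicz's jumps of entropy [Mi]. Keller's W-shaped maps [Ke], also described in the introduction of [DT], have invariant intervals shrinking to a turning point $c\in\mathcal E$. On these intervals they are tent maps with slopes tending to $2$. The measures of maximal entropy of these tent maps satisfy $\mu_k\to\delta_c$ and $h_\infty=\log2$. Necessarily $m=0$, so Theorem 1(3), with $\varphi_k=0$, is an equality.

**Proposition 12.** *Let $1<r<\infty$. There is a piecewise monotone $C^r$ interval map for which the conclusion of the Dobbs–Todd theorem fails with $f_k=f$. Moreover, in setting (S), the constant $1/(r-1)$ in Theorem 1 cannot be decreased.*

*Proof.* Take $a>2$ and $s>a^r$. Let $u_0(x)=x/a$ and $u_1(x)=1-(1-x)/a$. Define $v_0,v_1$ in the same way with $s$ in place of $a$. For a binary word $\omega$, let $u_\omega$ and $v_\omega$ denote the corresponding compositions.

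Choose a $C^\infty$ map from $[1/a,1-1/a]$ onto $[1/s,1-1/s]$ with positive derivative in the interior and all derivatives zero at the endpoints. It extends uniquely to an increasing homeomorphism $g$ of $[0,1]$ with $g\circ u_i=v_i\circ g$.

On the gaps of generation $n$, the derivative $g'$ is a sum of disjointly supported smooth bumps, and this sum has $C^{r-1}$ norm $O((a^r/s)^n)$. So the sum over $n$ converges in $C^{r-1}$. Its integral is $g$, because the images of the gaps have full Lebesgue measure. Hence $g$ is $C^r$.

Let $J\subset(1/s,1-1/s)$ be a closed interval, and let $\iota:[0,1]\to J$ be the increasing affine bijection. Define
$$f=v_i^{-1}\ \text{ on }v_i([0,1]),\qquad f=g\circ\iota^{-1}\ \text{ on }J.$$
Extend $f$ to a piecewise monotone $C^r$ self-map of $[-1,2]$, which we may rescale to $I$.

For each $\omega\in\{0,1\}^n$, the iterate $f^{n+1}$ maps $\iota u_\omega(g^{-1}J)\subset J$ onto $J$, and there it equals $g\circ u_\omega^{-1}\circ\iota^{-1}$. Since $g'$ is positive on the compact set $g^{-1}J$, this branch has derivative comparable to $a^n$.

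For large $n$, let $\mu_n$ be the ergodic $f$-invariant probability generated by the uniform Bernoulli measure on these $2^n$ branches. Then
$$h(\mu_n)=\tfrac{n}{n+1}\log2\to\log2,\qquad\lambda(\mu_n)\to\log a .$$
At step $j\in\{1,\dots,n\}$ of a return, the orbit lies in $v_{\omega_j\dots\omega_n}(J)$, with $\omega$ uniformly distributed. So $\mu_n$ converges to the uniform Bernoulli measure $\mu$ on the Cantor set of $v_0,v_1$. This measure is ergodic, with $h(\mu)=\log2$ and $\lambda(\mu)=\log s$.

Take $0<t<\log2/\log a$. Then $E_\infty=\log2-t\log a>0\ge E_+(f,t)$. The only invariant probability absolutely continuous with respect to $\mu$ is $\mu$ itself, and $E_t(\mu)<E_\infty$. This proves the first assertion.

Now suppose Theorem 1 held with a constant $\kappa'$ in place of $1/(r-1)$. In this example $m=\beta\mu$ for some $\beta$, and $\Delta=\log(s/a)$. Items (2) and (3) of that theorem, with $h(\rho_k)\le\lambda(\rho_k)$, give
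$$(1-\beta)\log2\le\log a-\beta\log s,\qquad(1-\beta)\log2\le\kappa'\log(s/a).$$
The first inequality says $\beta\le\log(a/2)/\log(s/2)$. Let $a\downarrow2$ and $s\downarrow2^r$, keeping $s>a^r$. Then $\beta\to0$, and the second inequality gives $\kappa'\ge1/(r-1)$. ∎

## References

[BCS] J. Buzzi, S. Crovisier, O. Sarig, *Continuity properties of Lyapunov exponents for surface diffeomorphisms*, Invent. Math. 230 (2022); arXiv:2103.02400.

[BK] M. Brin, A. Katok, *On local entropy*, Lecture Notes in Math. 1007, Springer, 1983.

[BR] J. Buzzi, S. Ruette, *Large entropy implies existence of a maximal entropy measure for interval maps*, Discrete Contin. Dyn. Syst. 14 (2006).

[Bur] D. Burguet, *Maximal measure and entropic continuity of Lyapunov exponents for $C^r$ surface diffeomorphisms with large entropy*, arXiv:2202.07266.

[Buz] J. Buzzi, *Intrinsic ergodicity of smooth interval maps*, Israel J. Math. 100 (1997).

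[DL] A. Delplanque, H. Li, *Continuity of Lyapunov exponents for $C^r$ one-dimensional maps*, arXiv:2510.18804.

[DL2] A. Delplanque, H. Li, *Strong positive recurrence for strongly entropy expanding maps*, arXiv:2610.29814.

[DT] N. Dobbs, M. Todd, *Free energy and equilibrium states for families of interval maps*, Mem. Amer. Math. Soc. 286 (2023); arXiv:1512.09245. Numbering follows the arXiv version.

[G] K. Gelfert, *Repellers for non-uniformly expanding maps with singular or critical points*, arXiv:1006.3203.

[H1] F. Hofbauer, *On intrinsic ergodicity of piecewise monotonic transformations with positive entropy*, Israel J. Math. 34 (1979).

[H2] F. Hofbauer, *An inequality for the Ljapunov exponent of an ergodic invariant measure for a piecewise monotonic map of the interval*, Lecture Notes in Math. 1486, Springer, 1991.

[ITV] G. Iommi, M. Todd, A. Velozo, *Escape of entropy for countable Markov shifts*, arXiv:1908.10741.

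[Ka] A. Katok, *Lyapunov exponents, entropy and periodic orbits for diffeomorphisms*, Publ. Math. IHÉS 51 (1980).

[Ke] G. Keller, *Stochastic stability in some chaotic dynamical systems*, Monatsh. Math. 94 (1982).

[Li] H. Li, *Entropy continuity of Lyapunov exponents for non-flat 1-dimensional maps*, arXiv:2412.19007.

[Mi] M. Misiurewicz, *Jumps of entropy in one dimension*, Fund. Math. 132 (1989).

[Ru] D. Ruelle, *An inequality for the entropy of differentiable maps*, Bol. Soc. Brasil. Mat. 9 (1978).

[V] A. Velozo, *Pressure at infinity on countable Markov shifts*, arXiv:2410.16552.
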